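\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\row}[1]{\|#1\|_{\rm row}}

\begin{document}

\title{Fluctuation theorems for locally monitored quantum heat fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the exchange fluctuation theorem holds for the record of a meter that touches only about $\ell$ sites of each lead next to the contact. No reservoir energy is measured. The leads are arbitrary interacting chains at any positive temperatures, and the coupling may be strong. The time-resolved record of energy and particle fluxes obeys the detailed theorem up to an error exponentially small in $\ell$, for durations exponentially long in $\ell$. With a single read-out the meter leaves the transport statistics unchanged to the same accuracy. It then gives the exchanged energy with an error that approaches $\pi\hbar v/2\ell$, where $v$ is the light-cone velocity of the leads. No meter of the same range can guarantee a smaller constant.
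\end{abstract}

\maketitle

Exchange fluctuation theorems compare the probability that energy and particles pass between reservoirs with the probability of the opposite transfer \cite{JW,AGMT}. Their quantum versions define the transfer by projective measurements of entire reservoirs, made before and after the process. An experiment such as that of Ref.~\cite{Utsumi} has access only to the neighborhood of the contact.

Campisi, Talkner and H\"anggi \cite{CTH} proved that the theorems survive intermediate projective measurements, and proposed that monitoring the fluxes through an interface can replace the two global measurements. They argued this for the particle flux, assuming that the coupling is weak and that every transition is registered. For the energy flux no such argument was given.

The first of these results has since been extended to unital operations \cite{unital,WVTCH}, with the global measurements still in place. Unsharp energy measurements \cite{WVT} and single-pointer schemes \cite{pointer} also couple to the full Hamiltonian. Interferometric schemes \cite{ancilla,review} deliver a characteristic function, but no value for a single run. Quantum-jump records give the heat in the weak-coupling Markov limit \cite{MHP}. A direct measurement of the power observable in general violates the fluctuation theorems \cite{VWT}. To our knowledge it has remained open whether a strictly local meter can record the energy flux of a strongly coupled many-body system in a way that is both accurate and consistent with these theorems.

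In this Letter we construct such a meter for one-dimensional leads and determine its ultimate resolution. Equation~(\ref{eq:FT}) is the detailed fluctuation theorem for its record. Equations~(\ref{eq:rms}) and (\ref{eq:faithful}) bound its error and its back-action. Equation~(\ref{eq:lower}) is a matching lower bound for all meters of the same range. The required range grows only as the logarithm of the duration $\tau$, whereas the region affected by the contact grows as $v\tau$.

We build on two known ideas. One is to treat the counting field as a variable of the detector \cite{LLL}; for energy this field is a time shift \cite{KP}. The other is that a suitable thermal bias of the measurement noise restores the standard form of detailed balance, as was found for Gaussian noise in Refs.~\cite{WVT,CKG}. The new elements are the truncation to a finite range with control of the exponentially rare records, and the sharp resolution limit. We set $\hbar=1$.

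\emph{Local measurement scheme.}---We consider $m$ leads. Lead $i$ is a finite chain of finite-dimensional sites $j=1,2,\dots$ with Hamiltonian $H_i=\sum_j h_{i,j}$. The bond $h_{i,j}$ acts on sites $j$ and $j+1$, and $\|h_{i,j}\|\le J$. The particle number $N_i$ is a sum of integer-valued on-site terms and commutes with every bond; $N_i=0$ is allowed. Wires of finite width and interactions of finite range take this form after grouping sites. The sites may carry spins or fermions. For fermions the Hamiltonians are even, so that they commute with operators on other sites. We assume a time reversal $\Theta$ that acts site by site and commutes with all $h_{i,j}$ and $N_i$. The initial state is
\begin{equation}
\rho\propto\prod_i e^{-\beta_i(H_i-\mu_iN_i)},\qquad 0<\beta_i<\infty .
\end{equation}

The first sites of all leads, which include any quantum dots, form the \emph{contact}. For $0<t<\tau$ the Hamiltonian is $\sum_iH_i+V(t)$, where $V(t)$ is any piecewise continuous coupling on the contact. At finitely many times the contact may also be measured, with operators $A_r$ that satisfy
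\begin{equation}
\sum_rA_r^\dagger A_r=\sum_rA_rA_r^\dagger=1 .
\label{eq:unital}
\end{equation}
Projective measurements are a special case. The protocol enters our bounds only through
\begin{equation}
\Lambda=\int_0^\tau\|V(t)\|\,dt+(\text{number of measurements}).
\end{equation}

Let $H_i^{(j)}=\sum_{j'<j}h_{i,j'}$ and $N_i^{(j)}$ be the energy and particle number of the first $j$ sites. We call $v$ a \emph{light-cone velocity} if for every $\eta>0$ there are $C,c>0$, independent of the lengths of the leads, such that
\begin{equation}
\big\|[h_{i,j},e^{-ipH_i^{(j)}}Xe^{ipH_i^{(j)}}]\big\|\le Ce^{-cj}\|X\|
\label{eq:cone}
\end{equation}
for all $i$, $j$ and $|p|\le(1-\eta)j/v$. Here $X$ acts on the first site of lead $i$ and arbitrarily on systems outside that lead. This is a Lieb-Robinson bound \cite{LR}, and $v=2eJ$ always qualifies. Indeed, call the left side $C_j(p)$. The operator evolved with $H_i^{(j-1)}$ commutes with $h_{i,j}$, so Duhamel's formula gives $C_j(p)\le2J|\int_0^pC_{j-1}|$. Hence
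\begin{equation}
C_j(p)\le2J\|X\|\,(2J|p|)^{j-1}/(j-1)!\,.
\label{eq:factorial}
\end{equation}

We now describe the meter. The interval $(0,\tau)$ is divided into $K\ge1$ windows, and $\Lambda_k$ denotes the part of $\Lambda$ that falls in window $k$. In each window every lead receives two fresh registers, which have no dynamics of their own. One is a pointer with position $x_i$ and momentum $p_i$. The other is a rotor with integer reading $q_i$ and angle $\theta_i$, prepared at $q_i=0$. Define
\begin{equation}
G=\exp\Big[-i\sum_i\big(p_iH_i^{(\ell)}+\theta_iN_i^{(\ell)}\big)\Big].
\end{equation}
The meter applies $G^\dagger$ at the start of the window. During the window it replaces each bond $h_{i,\ell}$ by $G^\dagger h_{i,\ell}G$. At the end it applies $G$, and $x=(x_i)$ and $q=(q_i)$ are read. The meter thus acts on each lead separately, on its first $\ell+1$ sites, and is independent of $V$ and $A_r$.

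The bonds $h_{i,\ell}$ are the only terms of $\sum_iH_i$ that fail to commute with $G$. The three steps therefore amount to leaving the leads alone and replacing every contact operator $X=V(t),A_r$ by
\begin{equation}
X_p=GXG^\dagger=e^{-ip\cdot H^{(\ell)}}e^{-i\theta\cdot N}Xe^{i\theta\cdot N}e^{ip\cdot H^{(\ell)}} .
\label{eq:Xp}
\end{equation}
A dot denotes a sum over leads, and we suppress the index $\theta$. Let $W_p(r)$ be the resulting time-ordered product of propagators and measurement operators in the window, where $r$ lists the outcomes. If $\phi(p)$ is the initial wave function of the pointers, the window is described by the measurement operator
\begin{align}
M(x,q,r)&=\mathcal F[\phi(p)W_p(r)],\label{eq:M}\\
\mathcal F[B]&=\int\frac{d^mp\,d^m\theta}{(2\pi)^{3m/2}}\,e^{i(p\cdot x+\theta\cdot q)}B .\nonumber
\end{align}
The dependence of $W_p$ on $\theta$ is a conjugation with $e^{-i\theta\cdot N}$. Consequently $M(x,q,r)$ changes $N_i$ by exactly $q_i$.

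It remains to choose $\phi$. Fix $0<\eta<1/2$ and put $a=(1-2\eta)\ell/v$ and $b=\max_i\beta_i$. We start from the even entire function
\begin{align}
\phi_0(z)&=\cos(\pi z/2a)\,g(z),\nonumber\\
g(z)&=\exp[-2e^{-a/b}\cosh(z/b)].
\label{eq:phi0}
\end{align}
The cosine is the familiar optimal profile of phase estimation \cite{phase}. The factor $g$ cuts it off at $\pm a$ without destroying analyticity. The \emph{tuned} pointer state, used unless stated otherwise, is
\begin{equation}
\phi(p)\propto\prod_i\phi_0(p_i+i\beta_i/4),\quad\text{so}\quad\phi(p-i\beta/2)=\phi(-p).
\label{eq:tuned}
\end{equation}
We also consider the \emph{untuned} state $\phi\propto\prod_i\phi_0(p_i)$, which requires only an upper bound $b$ on the $\beta_i$.

From here on $\ell$ is large, and $C,c$ denote positive constants that depend only on $\eta$, $m$, $J$, $b$, $v$ and the constants in Eq.~(\ref{eq:cone}). They do not depend on the lengths of the leads, the protocol, $\tau$ or $K$.

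For $z=p+iy$ with $|y|\le b/2$, Eq.~(\ref{eq:phi0}) gives
\begin{align*}
|g(z)|&\le\exp[-\tfrac12e^{(|p|-a)/b}],\\
|g(z)-1_{[-a,a]}(p)|+|g'(z)|&\le Ce^{-||p|-a|/b},\\
|\cos(\pi z/2a)|&\le C(1+||p|-a|)/a .
\end{align*}
The $L^2$ norms along such a line are therefore $\|\phi_0\|=\sqrt a+O(1)$ and $\|\phi_0'\|=(\pi/2a)[\sqrt a+O(1)]$. For either pointer state the initial position obeys
\begin{equation}
\langle x_i^2\rangle^{1/2}=\|\partial_i\phi\|\le\frac{\pi}{2a}\,(1+C\ell^{-1/2}).
\label{eq:width}
\end{equation}
We call $p$ \emph{good} if all $|p_i|\le(1-\eta)\ell/v$, and \emph{bad} otherwise. The bound on $|g|$ yields
\begin{equation}
\int_{\rm bad}\!\big(|\phi(p)|^2+|\phi(p-\tfrac{i\beta}2)|^2\big)d^mp\le C\exp(-e^{\eta\ell/vb}).
\label{eq:tail}
\end{equation}

\emph{Locality estimates.}---The fluctuation theorem rests on a shift in imaginary time by the full Hamiltonians, while the meter knows only $H_i^{(\ell)}$. The mismatch is described by
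\begin{equation}
S=\prod_ie^{\beta_iH_i/2}e^{-\beta_i(H_i-h_{i,\ell})/2}.
\end{equation}
We use Araki's theorem \cite{Araki} in the following form. For $|y|\le b/2$ the operator $e^{yH_i}h_{i,\ell}e^{-yH_i}$ has norm at most $C$. It changes by at most $Ce^{-R}$ if only the bonds within distance $R$ of bond $\ell$ are kept in $H_i$. The constant depends only on $J$ and $b$.

The operator $S_i(y)=e^{yH_i}e^{-y(H_i-h_{i,\ell})}$ solves $S_i'=e^{yH_i}h_{i,\ell}e^{-yH_i}S_i$. Its Dyson series shows that $\|S^{\pm1}\|\le C$, and that $S$ lies within $Ce^{-R}$ of an operator acting only on sites $j\ge\ell-R$.

Now let $X$ act on the contact, possibly together with an auxiliary space, and let $p$ be good. Then Eq.~(\ref{eq:cone}), with $\eta/2$ in place of $\eta$, applies to all $j\ge j_0=\lceil(1-\eta/2)\ell\rceil$. By Duhamel's formula, replacing $H_i^{(j)}$ by $H_i^{(j+1)}$ in the evolution of $X$ costs at most $Cje^{-cj}\|X\|$. Summing over $j$ and over the leads, we find that $X_p$ lies within $Ce^{-c\ell}\|X\|$ both of the operator evolved with the full $H_i$ and of an operator on the sites $j\le j_0$. The latter commutes with the approximation of $S$ for $R=\lfloor\eta\ell/4\rfloor$. Thus
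\begin{subequations}
\begin{align}
\|SX_pS^{-1}-X_p\|&\le\epsilon(p)\|X\|,\label{eq:La}\\
\|[h_{i,\ell},X_p]\|&\le\epsilon(p)\|X\|,\label{eq:Lb}\\
\|e^{ip\cdot H}X_pe^{-ip\cdot H}-X_{p=0}\|&\le\epsilon(p)\|X\|,\label{eq:Lc}
\end{align}
\end{subequations}
with $\epsilon(p)=Ce^{-c\ell}$ for good $p$. For bad $p$ the same bounds hold with $\epsilon(p)=C$, because $S^{\pm1}$ and $h_{i,\ell}$ are bounded. The auxiliary space allows us to take for $X$ the whole row or column of operators $A_r$, which has norm one by Eq.~(\ref{eq:unital}).

\emph{Forward and backward records.}---A run produces the record $\gamma=(x^k,q^k,r^k)_{k=1}^K$. Its probability density and its recorded entropy production are
\begin{align}
P_F[\gamma]&=\|M_K\cdots M_1\rho^{1/2}\|_2^2,\\
\sigma[\gamma]&=\sum_{k,i}\beta_i(x_i^k-\mu_iq_i^k),
\end{align}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The backward experiment starts from $\rho$ and uses the same meter and pointer state. Its coupling is $\Theta V(\tau-t)\Theta^\dagger$, its measurement operators are $\Theta A_r^\dagger\Theta^\dagger$, and all times are mirrored. The reversed record $\widetilde\gamma$ lists the entries of $\gamma$ in the opposite order, with $x\to-x$ and $q\to-q$.

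Conjugation with $\Theta$ reverses the signs of $p$ and $\theta$ in $G$. The backward counterpart of $W_p$ is therefore $\Theta W_{-p}^\dagger\Theta^\dagger$, taken at $-\theta$. Insert this into Eq.~(\ref{eq:M}) and change variables $(p,\theta)\to(-p,-\theta)$. The backward operator for the reversed outcomes becomes $\Theta M^{\circ\dagger}\Theta^\dagger$, where $M^\circ=\mathcal F[\phi(-p)W_p]$. Hence
\begin{equation}
P_B[\widetilde\gamma]=\|\rho^{1/2}M^\circ_K\cdots M^\circ_1\|_2^2 .
\label{eq:PB}
\end{equation}

We bring the forward probability into the same form. Since $M$ changes $N_i$ by $q_i$, the chemical potentials cancel and
\begin{align}
e^{-\sigma[\gamma]}P_F[\gamma]&=\|\rho^{1/2}M'_K\cdots M'_1\|_2^2,\label{eq:PF}\\
M'&=e^{-\beta\cdot x/2}e^{\beta\cdot H/2}Me^{-\beta\cdot H/2}.\nonumber
\end{align}
The factor $e^{-\beta\cdot x/2}$ is absorbed by shifting $p\to p-i\beta/2$ in Eq.~(\ref{eq:M}). The shift is allowed because $W_p$ is entire and bounded in the strip, while $\phi$ decays rapidly there. The bonds $j>\ell$ commute with $H^{(\ell)}$ and with $X_p$, so
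\begin{equation}
e^{\beta\cdot H/2}X_{p-i\beta/2}\,e^{-\beta\cdot H/2}=SX_pS^{-1}.
\end{equation}
It follows that $M'=\mathcal F[\phi(p-i\beta/2)W'_p]$, where $W'_p$ is obtained from $W_p$ by replacing each $X_p$ with $SX_pS^{-1}$.

To compare Eqs.~(\ref{eq:PB}) and (\ref{eq:PF}) we use, for a family of operators labeled by outcomes, the norm $\row{B}=\|\int BB^\dagger\|^{1/2}$. The integral includes sums over discrete outcomes. This norm is submultiplicative for families with separate labels, and $\int\|ZB\|_2^2\le\|Z\|_2^2\row{B}^2$ for any $Z$. Equation~(\ref{eq:unital}) gives $\sum_rW_pW_p^\dagger=1$, and Plancherel's theorem then gives $\int M^\circ M^{\circ\dagger}=1$.

Expand $W_p'$ in the differences $SX_pS^{-1}-X_p$. All unperturbed factors have norm one, so Eq.~(\ref{eq:La}) implies $\row{W_p'-W_p}\le e^{\Lambda_k\epsilon(p)}-1$ in window $k$. Using Plancherel's theorem again, we find for $\delta_k=\row{M'_k-M_k^\circ}$
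\begin{equation}
\delta_k\le\zeta+\Big[\int|\phi(p-\tfrac{i\beta}2)|^2\big(e^{\Lambda_k\epsilon(p)}-1\big)^2d^mp\Big]^{1/2}.
\label{eq:delta}
\end{equation}
Here $\zeta=\|\phi(p-i\beta/2)-\phi(-p)\|$, which vanishes for the tuned pointer.

Decrease $c$ if necessary so that $c<\eta/vb$, and suppose $\Lambda_k\le e^{c\ell}$. For good $p$ we have $e^{\Lambda_k\epsilon}-1\le C\Lambda_ke^{-c\ell}$. For bad $p$ it is at most $C\Lambda_k\exp(Ce^{c\ell})$, and the tail bound (\ref{eq:tail}) overcomes this growth. This is the reason for the doubly exponential cutoff in Eq.~(\ref{eq:phi0}). We conclude that $\delta_k\le\zeta+C\Lambda_ke^{-c\ell}$.

The products in Eqs.~(\ref{eq:PB}) and (\ref{eq:PF}) thus differ in the row norm by at most $d=\prod_k(1+\delta_k)-1$. By the Cauchy-Schwarz inequality the two densities differ in $L^1$ by at most $d(2+d)\le\exp(2\sum_k\delta_k)-1$. For the tuned pointer, any number of windows, and $\Lambda\le e^{c\ell}$, we obtain the detailed fluctuation theorem
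\begin{equation}
\boxed{\int d\gamma\,\Big|e^{-\sigma[\gamma]}P_F[\gamma]-P_B[\widetilde\gamma]\Big|\le C\Lambda e^{-c\ell}}
\label{eq:FT}
\end{equation}
in which every quantity is read from the local meter.

The position of the weight $e^{-\sigma}$ matters. Call the right side $D$. Markov's inequality shows that
\begin{equation}
\frac{P_F[\gamma]}{P_B[\widetilde\gamma]}=e^{\sigma[\gamma]}(1+\vartheta),\qquad|\vartheta|\le\sqrt D,
\label{eq:ratio}
\end{equation}
outside a set of \emph{backward} probability at most $\sqrt D$. This controls the relative error for the records that contradict the second law, even when their forward probability is exponentially small in $\tau$ and hence far below $D$. Exchanging the two experiments gives the corresponding statement for the typical forward records. Integration of Eq.~(\ref{eq:FT}) gives the same bound for the totals $\sum_kx^k$ and $\sum_kq^k$, as well as $|\langle e^{-\sigma}\rangle-1|\le D$.

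The tuning (\ref{eq:tuned}) only removes a small correction. For the untuned pointer the estimate of $\|\phi_0'\|$ gives $\zeta\le C/\ell$. For $K=1$, Eq.~(\ref{eq:FT}) then holds with an additional $C/\ell$ on the right, again for all $\Lambda\le e^{c\ell}$.

\emph{Accuracy of the record.}---We next show that the readings are the quantities that the global measurements would return. For this comparison only, add projective measurements at times $0$ and $\tau$ in any common eigenbasis of the $H_i$ and $N_i$. Denote their outcomes by $n$ and $n'$, and the changes by $\Delta E_i$ and $\Delta N_i$. These measurements do not alter $P_F$, since $\rho$ is diagonal in that basis. We already know that $\sum_kq_i^k=\Delta N_i$ in every run.

Given $n$, the amplitude for $n'$ and $\gamma$ is the Fourier transform of
\begin{equation}
\phi(p^K)\cdots\phi(p^1)\,\langle n'|W_{p^K}\cdots W_{p^1}|n\rangle .
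\label{eq:amp}
\end{equation}
Multiplying this amplitude by $\sum_kx_i^k-\Delta E_i$ corresponds to applying the derivation $\mathcal D=i\sum_k\partial/\partial p_i^k-[H_i,\,\cdot\,]$. It annihilates the lead Hamiltonians, and
\[
\mathcal DX_p=[H_i^{(\ell)}-H_i,X_p]=-[h_{i,\ell},X_p].
\]
Use the column norm $\|\sum_rB^\dagger B\|^{1/2}$, in which $W_p$ has norm one. By Eq.~(\ref{eq:Lb}), the action of $\mathcal D$ on the product of the $W$'s has norm at most $\sum_k\Lambda_k\epsilon(p^k)$. Its $L^2$ average over the pointer states is at most $C\Lambda e^{-c\ell}$, by Eq.~(\ref{eq:tail}). The action of $\mathcal D$ on the $\phi$'s gives the sum of $K$ independent initial pointer positions. We subtract their known mean $\bar x_i$ and use Eq.~(\ref{eq:width}) and the triangle inequality. The result is
\begin{multline}
\Big\langle\Big[\sum_k(x_i^k-\bar x_i)-\Delta E_i\Big]^2\Big\rangle^{1/2}\\
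\le\sqrt K\,\frac{\pi v}{2\ell}\,\frac{1+C\ell^{-1/2}}{1-2\eta}+C\Lambda e^{-c\ell}.
\label{eq:rms}
\end{multline}
The leading term depends neither on the coupling strength nor on the duration.

For $K=1$ the back-action is negligible as well. As a function of $\xi=x-\Delta E$, the amplitude is the Fourier transform of $\phi(p)\langle n'|\overline W_p|n\rangle$, with $\overline W_p=e^{ip\cdot H}W_pe^{-ip\cdot H}$. By Eq.~(\ref{eq:Lc}) and Duhamel's formula, $\overline W_p$ differs from $W_{p=0}$ by at most $\Lambda\epsilon(p)$ in the column norm. The operator $W_{p=0}$ describes the process without the meter, up to phases $e^{-i\theta\cdot\Delta N}$. Let $P_0(n,r,n')$ be the probability of that process, and $\psi(\xi)$ the initial pointer wave function in the position representation. The Plancherel and Cauchy-Schwarz steps used above now give
\begin{multline}
\sum_{n,r,n'}\int d^m\xi\,\big|P(n,r,n',\xi)-P_0(n,r,n')|\psi(\xi)|^2\big|\\
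\le C\Lambda e^{-c\ell}.
\label{eq:faithful}
\end{multline}
Up to this error, the meter returns the undisturbed two-measurement value plus independent noise of known distribution. As $\ell\to\infty$ the noise vanishes, and Eq.~(\ref{eq:FT}) goes over into the theorem of Ref.~\cite{CTH} for measurements at the contact.

\emph{Application to heat counting experiments.}---We finally ask whether a different meter of the same range could do better. Let lead 1 be the $XX$ chain, $h_{1,j}=J(\sigma_j^+\sigma_{j+1}^-+\text{h.c.})$, with $\Omega\ge\ell^2$ sites and fixed $\beta_1,\mu_1$. In terms of Jordan-Wigner fermions $c_j$ it has a one-particle Hamiltonian $h$. Its modes have energies $\omega_\kappa=2J\cos\kappa$ and speeds $|2J\sin\kappa|$.

For this chain $v=2J$ is a light-cone velocity. To see this, expand $X$ in $1,c_1,c_1^\dagger,c_1^\dagger c_1$. The commutator in Eq.~(\ref{eq:cone}) is then bounded by a constant times the one-particle amplitude to go from site 1 to site $j$. Conjugating $h$ with $e^{sj}$ bounds this amplitude by $\exp[-s(j-1)+2J|p|\sinh s]$, and a small $s>0$ proves the claim.

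Consider now an \emph{arbitrary} experiment of range $\ell$. Lead 1 starts in its grand-canonical state, uncorrelated with an environment that contains the other leads and all apparatus. During a time $\tau$ its first $\ell$ sites undergo any joint operations with that environment, however strong or adaptive. At the end a real number $x$ is read from the environment. By the usual dilation we may take the environment to start in a pure state $|0\rangle$, the total evolution $U$ to be unitary, and $x$ to be self-adjoint.

For $0<w<v$, let $\mathcal P_w$ be the two-measurement probability that at least one mode of speed $\ge w$ changes its occupation. Some such quantity must enter any lower bound, since a meter that blocks the contact can predict $\Delta E_1=0$ without error. We consider a sequence of experiments with $\ell\to\infty$ and $\tau/\ell\to0$, and proceed in three steps.

(i) \emph{The experiment is confined to $L=\lceil(1+\eta)\ell\rceil$ sites.} We use a standard decomposition \cite{HHKL}. Let $U^0=e^{-iH_1\tau}$, and let $U_L$ and $U^0_L$ be the evolutions $U$ and $U^0$ with the bond $h_{1,L}$ removed. Then $U=YU_L$ and $U^0=Y^0U_L^0$. The unitaries $Y$ and $Y^0$ are generated by $h_{1,L}$, propagated to the final time with $U_L$ and $U_L^0$ respectively.

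Compare each generator with $h_{1,L}$ propagated by the bonds $j>\ell$, $j\ne L$, alone. That operator commutes with all operations of the apparatus. Only its commutator with $h_{1,\ell}$ enters Duhamel's formula, and by Eq.~(\ref{eq:factorial}) this commutator is exponentially small in $\ell$. Hence $\|Y-Y^0\|\to0$. It follows that $U^{0\dagger}U$ is within $o(1)$ of $U_L^{0\dagger}U_L$, which acts only on the first $L$ sites and the environment.

(ii) \emph{The error has a band-limited component.} Regard $\Psi=U^{0\dagger}U\rho_1^{1/2}|0\rangle$ as a vector in the tensor product of the Hilbert-Schmidt space of lead 1 with the environment. The law of $(x,\Delta E_1)$ is the joint spectral measure of $x$ and $\mathcal L=[H_1,\,\cdot\,]$ in $\Psi$.

In the Araki-Wyss representation \cite{AW} the Hilbert-Schmidt space is a Fock space of particles $\alpha_\kappa$ and holes $\bar\alpha_\kappa$, with vacuum $\rho_1^{1/2}$. Left multiplication by $c_\kappa$ is $\sqrt{1-f_\kappa}\,\alpha_\kappa+\sqrt{f_\kappa}\,\bar\alpha^\dagger_\kappa$, where $f$ is the Fermi function. The change of occupation of a mode is $\alpha_\kappa^\dagger\alpha_\kappa-\bar\alpha_\kappa^\dagger\bar\alpha_\kappa$. Moreover $e^{iu\mathcal L}=\Gamma(e^{iu\lambda})$, where $\lambda=h\oplus(-h)$ and $\Gamma$ denotes second quantization.

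Let $\Pi_L$ project onto the first $L$ sites. Let $\Pi$ project onto the $2L$-dimensional range of $\sqrt{1-f(h)}\,\Pi_L\oplus\sqrt{f(h)}\,\Pi_L$. Step (i) shows that $\|\Gamma(\Pi)\Psi-\Psi\|\to0$.

Choose $0<w'<w$ and a smooth even function $0\le\chi(\omega)\le1$ that equals 1 at speeds $\ge w$ and 0 at speeds $\le w'$. The operator $\Xi=1-\Gamma(1-\chi(\lambda))$ lies between 0 and 1 and commutes with $\mathcal L$ and $x$. It equals 1 whenever a mode of speed $\ge w$ is excited. With $T=2L/w'$, define a positive measure $\nu$ by
\begin{equation}
\hat\nu(t)=\int e^{ity}d\nu(y)=\langle\Psi|\,\Xi\,e^{itT(\mathcal L-x)}|\Psi\rangle .
\end{equation}
It is dominated by the law of $T(\Delta E_1-x)$, and its mass is at least $\mathcal P_w$.

For contractions on a space of dimension $2L$ one has $\|\Gamma(A)-\Gamma(B)\|\le2L\|A-B\|$. We apply this to $\Pi e^{iu\lambda}\Pi$ and $\Pi(1-\chi)e^{iu\lambda}\Pi$, with $u=tT$. This gives
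\begin{equation}
|\hat\nu(t)|\le2L\,\|\Pi\chi(\lambda)e^{iu\lambda}\Pi\|+o(1).
\label{eq:nuhat}
\end{equation}
Both $f$ and $1-f$ are bounded away from zero on the band. The norm on the right is therefore at most a constant times the larger of the norms $\|\Pi_LF(h)\Pi_L\|$, for $F=(1-f)\chi e^{iu\omega}$ and $F=f\chi e^{-iu\omega}$. By the method of images,
\[
\langle j|F(h)|j'\rangle=\sum_{s\in\mathbb Z}\big[F_{j-j'+2s(\Omega+1)}-F_{j+j'+2s(\Omega+1)}\big],
\]
with $F_y=\int_{-\pi}^\pi F(\omega_\kappa)e^{i\kappa y}d\kappa/2\pi$.

Fix $|t|>1$. On the support of $\chi$ the phase $\kappa y\pm u\omega_\kappa$ has no stationary point. For $s=0$ its derivative is at least $w'|u|-2L=2L(|t|-1)$ in modulus, and for $s\ne0$ it is at least $|s|\Omega/2$. Its higher derivatives are $O(\ell)$. Three integrations by parts show that all matrix elements with $j,j'\le L$ are $O(\ell^{-3})$. The matrix norm is thus $O(\ell^{-2})$, and Eq.~(\ref{eq:nuhat}) gives $\hat\nu(t)\to0$ for every $|t|>1$.

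(iii) \emph{A band-limited distribution cannot be narrow.} Pass to a subsequence along which $T^2\langle(x-\Delta E_1)^2\rangle$ tends to its lower limit, which we may assume finite. The measures $\nu$ are then tight. A further subsequence converges to a measure $\nu_\infty$ of mass at least $\liminf\mathcal P_w$. Its second moment does not exceed that lower limit, and $\hat\nu_\infty(t)=0$ for $|t|\ge1$.

Such a measure satisfies Bohman's inequality $\int y^2d\nu_\infty\ge\pi^2\int d\nu_\infty$ \cite{Bohman}. We recall the proof. The measure has a continuous density $\varrho\ge0$. Poisson summation at the points $y_s=(2s+1)\pi$ gives $\int d\nu_\infty=2\pi\sum_s\varrho(y_s)$ and $\int y^2d\nu_\infty=2\pi\sum_sy_s^2\varrho(y_s)$. Both formulas are justified by Fej\'er's theorem, since their terms are nonnegative. The inequality follows from $y_s^2\ge\pi^2$.

Letting $\eta\to0$ and $w'\to w$, we find for every such sequence of experiments
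\begin{equation}
\boxed{\liminf\,\ell^2\langle(x-\Delta E_1)^2\rangle\ge\Big(\frac{\pi w}{2}\Big)^{2}\liminf\,\mathcal P_w}
\label{eq:lower}
\end{equation}

The factor $\mathcal P_w$ approaches one in an ordinary transport experiment. Join two $XX$ leads by one more bond of strength $J$, with $\beta_1=\beta_2$ and $\mu_1\ne\mu_2$, and at first use no meter. Take a smooth nonzero function $0\le\chi_0\le1$ supported at speeds $\ge w$. Let $Q=\sum_\kappa\chi_0(\omega_\kappa)c_\kappa^\dagger c_\kappa$ in lead 1. The Landauer-B\"uttiker formula for conserved charges \cite{AJPP}, here with unit transmission, states that for infinitely long leads
\[
\lim_{\tau\to\infty}\frac{\langle\Delta Q\rangle}{\tau}=\int\frac{d\omega}{2\pi}\,\chi_0(\omega)[f_2(\omega)-f_1(\omega)]\ne0 .
\]
Let $B$ be the change of the one-particle operator $\chi_0(h)\oplus0$ during the time $\tau$. Its norm is at most 1. Its trace norm is at most $4J\tau$, because the joining bond has one-particle trace norm $2J$. Since $Q$ commutes with $\rho$, Wick's theorem gives ${\rm Var}\,\Delta Q={\rm tr}[fB(1-f)B]\le4J\tau$. Chebyshev's inequality then yields $\mathcal P_w\ge{\rm Prob}(\Delta Q\ne0)\ge1-O(1/\tau)$.

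Call a family of meters \emph{faithful} if, at each fixed $\tau$, it changes the two-measurement statistics of the mode occupations by $o(1)$ in total variation as $\ell\to\infty$. For any such family in this experiment, Eq.~(\ref{eq:lower}) with $w\to v$ gives, with $\hbar$ restored,
\begin{equation}
\liminf_{\tau\to\infty}\,\liminf_{\ell\to\infty}\;\ell\,\langle(x-\Delta E_1)^2\rangle^{1/2}\ge\frac{\pi\hbar v}{2}.
\label{eq:sharp}
\end{equation}
Our meter with $K=1$ is faithful by Eq.~(\ref{eq:faithful}). By Eq.~(\ref{eq:rms}) it comes arbitrarily close to this value as $\eta\to0$, for every lead with light-cone velocity $v$. Hence $\pi\hbar v/2\ell$ is, to leading order, the best energy resolution that a faithful meter of range $\ell$ can guarantee.

\emph{Remarks.}---The two fluxes considered in Ref.~\cite{CTH} behave differently. Particles can be counted exactly at the contact, because $e^{i\theta N}$ does not enlarge the support of an operator. Counting energy requires a shift in time, and the light cone converts the range $\ell$ into a largest available shift $\ell/v$. An exact local record of the energy flux is therefore impossible in general, but an exact record is not needed for the fluctuation theorem.

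For $K>1$ the successive read-outs disturb the transport, as intermediate measurements generally do. Equations~(\ref{eq:FT}) and (\ref{eq:rms}) refer to the process with this disturbance included. Equation~(\ref{eq:ratio}) covers the records that are typical in either the forward or the backward experiment. We make no claim about the relative error for records that are atypical in both.

The lower bound is a worst-case statement. It is proved for the $XX$ chain and for runs short compared with $\ell/v$. It shows that the guarantee (\ref{eq:rms}) for $K=1$, which covers all leads and all $\Lambda\ll e^{c\ell}/\ell$, cannot be improved. It does not exclude better meters for special leads or for one prescribed long run.

We have assumed a product initial state and a meter that can couple to the many-body operator $H_i^{(\ell)}$. The one-dimensional geometry is essential to our use of Araki's theorem, whose analogue can fail in higher dimensions \cite{Bouch}. Whether Eq.~(\ref{eq:FT}) holds for interacting reservoirs in two or three dimensions remains open.

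\end{document}
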